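\documentclass[11pt, a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\begin{trivlist}
\item[\hskip \labelsep {\bfseries Proof}]}{\hfill$\square$\end{trivlist}}

\newcommand{\Coll}{\textsf{-Collection}}
\newcommand{\Fnd}{\textsf{-Foundation}}
\newcommand{\Sep}{\textsf{-Separation}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Diag}{\mathsf{Diag}}

\begin{document}
\title{Partially-elementary end extensions\\ from first-order compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cM$ be a countable model of Kripke-Platek Set Theory that satisfies $\Pi_n\Coll$ and $\Sigma_{n+1}\Fnd$, and let $S$ be a recursively enumerable theory true in $\cM$. A theorem of McKenzie \cite{mck24} provides a $\Sigma_n$-elementary end extension of $\cM$ that satisfies $S$ and has a set containing every element of $\cM$. Its proof relies on admissible covers and Barwise compactness. We give a short proof that uses neither: the extension is a Skolem hull inside a model supplied by the ordinary compactness theorem. We also give a short direct proof of McKenzie's application of this theorem, which derives $\Sigma_{n+1}\Sep$, for $n \geq 1$, from $\Pi_n\Coll$ and $\Pi_{n+1}\Fnd$ in the presence of \textsf{Powerset}.
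\end{abstract}

\section{Introduction}

By a theorem of Keisler and Morley \cite{km68}, a countable model of $\mathsf{ZF}$ can always be properly end extended in an elementary way. If only $\KP+\Pi_n\Coll$ holds in the model, where $n\geq 1$, then Kaufmann \cite{kau81} still obtains $\Sigma_{n+1}$-elementarity, but the extension may fail to satisfy these axioms. McKenzie \cite[Theorem 4.14]{mck24}, building on work of Barwise \cite{bar75} and Ressayre \cite{res87}, shows that the axioms can be kept at the cost of one level of elementarity. If $\cM$ is a countable model of a recursively enumerable extension $S$ of $\KP+\Pi_n\Coll+\Sigma_{n+1}\Fnd$, then some $\Sigma_n$-elementary end extension of $\cM$ satisfies $S$ and has a set containing all of $\cM$. The model $\cM$ may be ill-founded, even $\omega$-nonstandard, and need not satisfy \textsf{Infinity}.

The proof in \cite{mck24}, which is the only one we know of, interprets in $\cM$ a set theory with urelements and a satisfaction predicate, and verifies separation, collection and foundation for the interpretation. It then shows that the well-founded part of the resulting structure is admissible, identifies this part with the admissible cover of $\cM$, and applies the Barwise Compactness Theorem to an infinitary language coded in the cover.

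In section \ref{sec:main} we prove the full theorem with none of this apparatus. We list the Skolem terms and decide, one term at a time, which old element a term is to equal if it falls inside a given old set. Three short lemmas show that these decisions can be made consistently, and first-order compactness then gives the extension. The argument is the same for all $n \geq 0$, and for well-founded and ill-founded models.

In \cite[\S 5]{mck24} the end-extension theorem is used to show that, for $n \geq 1$, $\Sigma_{n+1}\Sep$ follows from $\Pi_n\Coll$ and $\Pi_{n+1}\Fnd$ over a weak set theory with \textsf{Powerset}. In section \ref{sec:separation} we obtain this result directly from Hartogs' argument.

\section{Background} \label{sec:background}

We write $\cL$ for the language $\{\in\}$, and $\Delta_0=\Sigma_0=\Pi_0$, $\Sigma_1$, $\Pi_1$, \ldots\ for the L\'evy classes. For a class of formulae $\Gamma$, the schemes $\Gamma\Sep$ and $\Gamma\Coll$ have their usual meaning, and $\Gamma\Fnd$ says that each nonempty $\Gamma$-definable class has an $\in$-minimal member. Parameters are allowed throughout. As in \cite{mat01, mck24}, the axioms of $\KP$ are \textsf{Extensionality}, \textsf{Emptyset}, \textsf{Pair}, \textsf{Union}, $\Delta_0\Sep$, $\Delta_0\Coll$ and $\Pi_1\Fnd$.

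We rely on the following standard facts. None of them needs \textsf{Infinity} or more foundation than $\KP$ provides.
\begin{itemize}
\item $\KP$ proves that the ordinals are linearly ordered and that every set is a subset of a transitive set \cite[Chapter I]{bar75}.
\item In $\KP+\Pi_n\Coll$, the classes $\Sigma_{n+1}$ and $\Pi_{n+1}$ are closed, up to equivalence, under bounded quantifiers, and $\Sigma_{n+1}\Coll$ and $\Delta_{n+1}\Sep$ hold (\cite[\S I.4]{bar75}, \cite{flw16}). We use these closure properties without comment.
\item There is a $\Sigma_{n+1}$-formula $\mathsf{Sat}_{\Sigma_{n+1}}(q,x)$ such that, for each $\Sigma_{n+1}$-formula $\sigma(x)$, $\KP$ proves $\forall x(\sigma(x) \iff \mathsf{Sat}_{\Sigma_{n+1}}(\ulcorner\sigma\urcorner,x))$ (\cite{lev65}, \cite[\S V.1]{bar75}).
\item Recursive functions are $\Sigma_1$-representable in $\KP$: for each recursive $f:\omega\to\omega$ there is a $\Sigma_1$-formula $\phi_f$ such that, for each $j\in\omega$, $\KP$ proves $\forall q(\phi_f(j,q) \iff q=f(j))$.
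\end{itemize}
It is convenient to record two immediate consequences.

\begin{lemma} \label{lem:collect}
Let $\sigma(x,y)$ be $\Sigma_{n+1}$, possibly with parameters. The theory $\KP+\Pi_n\Coll$ proves that if $(\forall x\in a)\exists y\,\sigma(x,y)$, then there is a set $C$ with
\[
(\forall x\in a)(\exists y\in C)\sigma(x,y) \quad\text{and}\quad (\forall y\in C)(\exists x\in a)\sigma(x,y).
\]
\end{lemma}

\begin{proof}
Write $\sigma$ as $\exists w\,\pi(x,y,w)$ with $\pi$ in $\Pi_n$. Collect, for each $x\in a$, a triple $\langle x,y,w\rangle$ satisfying $\pi$. Use $\Delta_{n+1}\Sep$ to discard everything that is not such a triple, and let $C$ be the set of second coordinates.
\end{proof}

\begin{lemma} \label{lem:uniform}
Let $\sigma_0(x),\sigma_1(x),\ldots$ be a recursive sequence of $\Sigma_{n+1}$-formulae. There is a $\Sigma_{n+1}$-formula $\delta(\alpha,x)$, implying that $\alpha$ is a natural number, such that for each $j\in\omega$, $\KP$ proves $\forall x(\delta(j,x)\iff\sigma_j(x))$.
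\end{lemma}

\begin{proof}
Let $f(j)=\ulcorner\sigma_j\urcorner$, and let $\delta(\alpha,x)$ say that $\alpha$ is a natural number and $\exists q(\phi_f(\alpha,q)\land\mathsf{Sat}_{\Sigma_{n+1}}(q,x))$.
\end{proof}

Let $\cM=\langle M,\in^\cM\rangle$ be a model of $\KP$. An ordinal of $\cM$ is {\bf standard} if its members are well-ordered by $\in^\cM$ in the metatheory. The standard ordinals form a well-ordered initial segment of the ordinals of $\cM$, and every nonstandard ordinal has a nonstandard member. We identify $\omega$ with the standard ordinals that $\cM$ regards as natural numbers.

A structure $\cN\supseteq\cM$ is an {\bf end extension} of $\cM$ if $\cN\models y\in a$ and $a\in M$ together imply $y\in M$. If, in addition, $\cM$ and $\cN$ satisfy the same $\Sigma_n$-sentences with parameters from $M$, then we write $\cM\prec_{e,n}\cN$.

\section{Building end extensions from Skolem hulls} \label{sec:main}

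In this section we prove McKenzie's theorem (Theorem \ref{th:main}). The case $n=0$ goes back to Barwise \cite[Appendix]{bar75} for models of full foundation, and to Ressayre \cite[Theorem 2.15]{res87} for models of $\Sigma_1\Fnd$. Ressayre \cite[2.17]{res87} also states a version for general $n$ with an additional foundation hypothesis. Hamkins (see \cite[\S 2]{hw19}) has removed infinitary logic from the proof of a related theorem of Barwise about models of $\mathsf{ZF}$. His argument uses the Keisler-Morley Theorem, forcing and Shoenfield absoluteness, so it does not apply to the weak theories considered here.

Our proof draws on two classical ideas. The first is to treat the construction of a countable model as a game. This is due to Svenonius \cite{sve65}, and Vaught \cite{vau73} and Grant \cite{gra77} use games to prove compactness theorems over transitive sets. The second is the least-bound argument behind the Truncation Lemma \cite[\S II.8]{bar75}, which is also the way foundation is used in \cite[Theorem 4.9]{mck24}. The simplification comes from ranking the game by ordinals of $\cM$ itself, so that no admissible set has to be built.

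Fix $n\in\omega$, a countable $\cM\models\KP+\Pi_n\Coll+\Sigma_{n+1}\Fnd$, and a recursively enumerable $\cL$-theory $S$ true in $\cM$.

Let $\cL^+$ consist of $\in$, a constant $\mathbf{c}$, and a function symbol $f_\phi$ for each $\cL$-formula $\phi(y,\vec{x})$. Let $S^+$ be $S$ together with the Skolem axioms
\[
\forall\vec{x}(\exists y\,\phi(y,\vec{x})\Rightarrow\phi(f_\phi(\vec{x}),\vec{x})).
\]
We use the elements of $M$ as names for themselves, and write $\Diag$ for the set of $\Sigma_{n+1}$-sentences of $\cL$, with parameters, that are true in $\cM$. Fix Skolem functions for $\cM$. For $e\in M$, let $\cM_e$ be the expansion of $\cM$ by these functions in which $\mathbf{c}$ denotes $e$. Since no axiom mentions $\mathbf{c}$,
\begin{equation} \label{eq:expansion}
\cM_e\models S^+\cup\Diag \quad\text{for every } e\in M.
\end{equation}

Let $t_0,t_1,\ldots$ be a recursive list of the $\cL^+$-terms in the variables $x_0,x_1,\ldots$, arranged so that each term occurs infinitely often and the variables of $t_i$ are among $x_0,\ldots,x_i$. For $m\in\omega$, let $\theta_m(x_0,y_0,\ldots,x_{m-1},y_{m-1})$ be the formula
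\[
\bigwedge_{i<m}\big(x_i\in\mathbf{c}\ \land\ (t_i\in x_i\Rightarrow t_i=y_i)\big).
\]

\begin{definition}
A {\bf position} of length $m\in\omega$ is a sequence $s=(a_0,b_0,\ldots,a_{m-1},b_{m-1})$ of elements of $M$. We write $\theta[s]$ for the sentence $\theta_m(a_0,b_0,\ldots,a_{m-1},b_{m-1})$, and call $s$ {\bf consistent} if the first-order theory $S^+\cup\Diag\cup\{\theta[s]\}$ is consistent.
\end{definition}

We identify positions with their codes in $\cM$: the empty position is $\emptyset$, and the result of appending $a,b$ to $s$ is the triple $\langle s,a,b\rangle$. One may think of an opponent who plays the $a_i$, while we reply with the $b_i$ and try to keep the position consistent.

\begin{lemma} \label{lem:delta}
There is a $\Sigma_{n+1}$-formula $\delta(\alpha,x)$ such that a position $s$ is inconsistent if and only if $\cM\models\delta(\alpha,s)$ for some standard ordinal $\alpha$.
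\end{lemma}

\begin{proof}
Consider the pairs $(m,\psi)$, where $\psi(x_0,y_0,\ldots,x_{m-1},y_{m-1})$ is a parameter-free $\Sigma_{n+1}$-formula of $\cL$ and
\[
S^+\vdash\forall\vec{x}\,\forall\vec{y}\,(\psi\Rightarrow\neg\theta_m).
\]
A position $s$ of length $m$ whose entries satisfy such a $\psi$ in $\cM$ is clearly inconsistent. Conversely, let $s$ be inconsistent. Then $S^+\vdash\chi(\vec{p})\Rightarrow\neg\theta[s]$ for some finite conjunction $\chi(\vec{p})$ of members of $\Diag$, where $\vec{p}$ lists without repetition all the parameters involved, including the entries of $s$. Let $\psi$ be a $\Sigma_{n+1}$ prenex form of
\[
\exists\vec{z}\Big(\chi(\vec{z})\land\bigwedge_{a_i=p_k}x_i=z_k\land\bigwedge_{b_i=p_k}y_i=z_k\Big).
\]
The entries of $s$ satisfy $\psi$, and $(m,\psi)$ is one of our pairs because the names $\vec{p}$ do not occur in $S^+$.

The pairs form a nonempty recursively enumerable set, so they can be listed recursively as $(m_j,\psi_j)$, $j\in\omega$. Let $\sigma_j(x)$ be the $\Sigma_{n+1}$-formula saying that $x$ is a position of length $m_j$ whose entries satisfy $\psi_j$, and apply Lemma \ref{lem:uniform}.
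\end{proof}

\begin{definition}
Inside $\cM$, a {\bf certificate} is a set $D$ of pairs $\langle\alpha,s\rangle$, with $\alpha$ an ordinal, each of which satisfies
\begin{equation} \label{eq:certificate}
\delta(\alpha,s)\ \lor\ \exists a\,(\forall b\in a\cup\{a\})(\exists\beta\in\alpha)\big(\langle\beta,\langle s,a,b\rangle\rangle\in D\big).
\end{equation}
In the metatheory, a position $s$ is {\bf lost} if there is a \emph{standard} ordinal $\alpha$ such that, in $\cM$, the pair $\langle\alpha,s\rangle$ belongs to a certificate.
\end{definition}

Being a certificate is a $\Sigma_{n+1}$ property in $\cM$. The union of a set of certificates is a certificate, since (\ref{eq:certificate}) remains true when $D$ is enlarged. Every inconsistent position $s$ is lost, since Lemma \ref{lem:delta} gives a standard $\alpha$ for which $\{\langle\alpha,s\rangle\}$ is a certificate.

A certificate is a plan of attack for the opponent. Because it is a set of $\cM$, we can defeat it by taking $\mathbf{c}$ to be a set that contains all of its moves.

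\begin{lemma} \label{lem:start}
The empty position is not lost.
\end{lemma}

\begin{proof}
Suppose that the certificate $D$ shows $\emptyset$ to be lost. In $\cM$, let $e$ be a transitive set with $D\subseteq e$. Consider the standard ordinals $\alpha$ and positions $s$ such that
\[
\cM\models\langle\alpha,s\rangle\in D \quad\text{and}\quad \cM_e\models\theta[s].
\]
There is such a pair with $s=\emptyset$. In the metatheory, choose one with $\alpha$ least, say with $s=(a_0,b_0,\ldots,a_{m-1},b_{m-1})$.

By (\ref{eq:expansion}), $s$ is consistent, so $\delta(\alpha,s)$ fails by Lemma \ref{lem:delta}. Hence some $a\in M$ witnesses the second disjunct of (\ref{eq:certificate}). Let $v$ be the value of $t_m(a_0,\ldots,a_{m-1},a)$ in $\cM_e$. Put $b=v$ if $\cM\models v\in a$, and $b=a$ otherwise. Then, in $\cM$, there is $\beta\in\alpha$ with $\langle\beta,\langle s,a,b\rangle\rangle\in D$, and so $a\in e$ by transitivity. Therefore $\cM_e\models\theta[\langle s,a,b\rangle]$, contradicting the minimality of $\alpha$.
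\end{proof}

\begin{lemma} \label{lem:step}
If the position $s$ is not lost and $a\in M$, then there is $b\in M$ such that $\langle s,a,b\rangle$ is not lost.
\end{lemma}

\begin{proof}
Suppose that $\langle s,a,b\rangle$ is lost for every $b \in M$. Call an ordinal $\gamma$ of $\cM$ a \emph{bound} if $\cM$ satisfies
\begin{equation} \label{eq:bound}
(\forall b\in a\cup\{a\})\,\exists D\,\big(D\text{ is a certificate}\land(\exists\beta\in\gamma)(\langle\beta,\langle s,a,b\rangle\rangle\in D)\big).
\end{equation}
This is a $\Sigma_{n+1}$ property of $\gamma$. A bound exists: use Lemma \ref{lem:collect} to obtain a set of ordinals containing a suitable $\beta$ for each $b\in a\cup\{a\}$, and take an ordinal above all of them. By $\Sigma_{n+1}\Fnd$, there is a least bound $\gamma$. By our supposition, each $b$ has a suitable $\beta$ that is standard, so every nonstandard ordinal is a bound. As there is no least nonstandard ordinal, $\gamma$ is standard.

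Work inside $\cM$. Lemma \ref{lem:collect} applied to (\ref{eq:bound}) gives a set $C$ of certificates that contains a witness $D$ for each $b\in a\cup\{a\}$. Then $\bigcup C\cup\{\langle\gamma,s\rangle\}$ is a certificate, with $a$ witnessing (\ref{eq:certificate}) for the added pair. Since $\gamma$ is standard, $s$ is lost, which is a contradiction.
\end{proof}

\begin{theorem} \label{th:main}
(McKenzie) Let $n\in\omega$, let $\cM$ be a countable model of $\KP+\Pi_n\Coll+\Sigma_{n+1}\Fnd$, and let $S$ be a recursively enumerable $\cL$-theory true in $\cM$. Then there are $\cN=\langle N,\in^\cN\rangle\models S$ and $d\in N$ such that $\cM\prec_{e,n}\cN$ and $\cN\models a\in d$ for every $a\in M$.
\end{theorem}

\begin{proof}
Since $M$ is countable and each term is listed infinitely often, we can choose $a_0,a_1,\ldots$ so that
\begin{equation} \label{eq:bookkeeping}
\{a_i\mid t_i=t\}=M \quad\text{for every listed term } t.
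\end{equation}
By Lemmas \ref{lem:start} and \ref{lem:step}, we can choose $b_0,b_1,\ldots$ in turn so that none of the positions $s_m=(a_0,b_0,\ldots,a_{m-1},b_{m-1})$ is lost. In particular, each $s_m$ is consistent. As $\theta[s_{m+1}]$ implies $\theta[s_m]$, first-order compactness gives a model
\[
\mathcal{K}\models S^+\cup\Diag\cup\{\theta[s_m]\mid m\in\omega\}.
\]
Since $\mathcal{K} \models \Diag$, we may identify each element of $M$ with the interpretation of its name. Let $N$ be the set of values that the terms $t_i$ take in $\mathcal{K}$ under the assignment $x_k\mapsto a_k$, and let $\cN=\langle N,\in^{\mathcal{K}}\rangle$. The set $N$ includes $M$, contains $d=\mathbf{c}^{\mathcal{K}}$, and is closed under the Skolem functions. By the Tarski-Vaught test, $\cN$ is an elementary substructure of the $\cL$-reduct of $\mathcal{K}$, so $\cN\models S\cup\Diag$. Thus every $\Sigma_n$- or $\Pi_n$-sentence with parameters that is true in $\cM$ is true in $\cN$, and the extension is $\Sigma_n$-elementary. Each $a\in M$ is some $a_i$, and $\theta[s_{i+1}]$ gives $\cN\models a\in d$.

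Finally, suppose that $a\in M$ and $\cN\models y\in a$. Let $y$ be the value of the term $t$. By (\ref{eq:bookkeeping}), there is $i$ with $t_i=t$ and $a_i=a$. Then $\theta[s_{i+1}]$ gives $y=b_i\in M$. So $\cN$ is an end extension of $\cM$.
\end{proof}

\section{Separation from collection and foundation} \label{sec:separation}

Let $\mathsf{M}$ be the theory whose axioms are \textsf{Extensionality}, \textsf{Emptyset}, \textsf{Pair}, \textsf{Union}, \textsf{Powerset}, \textsf{Infinity}, $\Delta_0\Sep$, foundation for sets, and the assertion that every set has a transitive superset. In this section we fix $n\geq 1$ and write
\[
T_n=\mathsf{M}+\Pi_n\Coll+\Pi_{n+1}\Fnd.
\]
This theory extends $\KP$. McKenzie \cite[Theorem 5.9]{mck24} shows that it proves $\Sigma_{n+1}\Sep$. He first derives a weak scheme of dependent choices and, from that, $\Sigma_{n+1}\Fnd$. He then applies Theorem \ref{th:main} and ranks a well-founded relation defined in the extension. The proof below takes place inside $T_n$. It needs only the usual recursion theorem (compare \cite[I.6.4]{bar75}), whose proof we recall.

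\begin{lemma} \label{lem:recursion}
In $T_n$, if $G$ is a total class function with a $\Sigma_{n+1}$ graph, then there is a class function $F$ on the ordinals, with a $\Sigma_{n+1}$ graph, such that $F(\xi)=G(F\upharpoonright\xi)$ for all $\xi$.
\end{lemma}

\begin{proof}
Call $f$ an attempt of length $\xi$ if $f$ is a function on the ordinal $\xi$ and $f(\eta)=G(f\upharpoonright\eta)$ for all $\eta<\xi$. This is a $\Sigma_{n+1}$ property. By foundation for sets, any two attempts agree on their common domain. If some ordinal is not the length of an attempt, then $\Pi_{n+1}\Fnd$ gives a least such $\xi$. It is not a successor, because $G$ is total. It is not zero or a limit either, because the shorter attempts form a set by Lemma \ref{lem:collect}, and their union would be an attempt of length $\xi$. So the union of all attempts is the required $F$.
\end{proof}

The relation $y=\mathcal{P}(x)$ is $\Pi_1$ and $n\geq 1$, so Lemma \ref{lem:recursion} yields the increasing hierarchy $V_\alpha=\bigcup_{\beta<\alpha}\mathcal{P}(V_\beta)$, with a $\Sigma_{n+1}$ graph. Every set belongs to some $V_\alpha$. Otherwise $\Pi_{n+1}\Fnd$ would give an $\in$-minimal exception, and by $\Sigma_{n+1}\Coll$ this would be a subset of some $V_\alpha$, hence a member of $V_{\alpha+1}$.

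\begin{theorem} \label{th:separation}
(McKenzie) For every $n\geq 1$, each instance of $\Sigma_{n+1}\Sep$ is provable in $T_n$.
\end{theorem}

\begin{proof}
Work in $T_n$. Let $b$ be a set and let $\pi(x,y)$ be a $\Pi_n$-formula, possibly with parameters. For each ordinal $\alpha$,
\[
A_\alpha=\{x\in b\mid(\exists y\in V_\alpha)\pi(x,y)\}
\]
is a set by $\Delta_{n+1}\Sep$. The map $\alpha\mapsto A_\alpha$ has a $\Sigma_{n+1}$ graph and is defined on all ordinals, so it is $\Delta_{n+1}$. It is monotone, and the union of its values is the class $\{x\in b\mid\exists y\,\pi(x,y)\}$.

Suppose that this class is not a set. Then each $A_\alpha$ is properly contained in a later one. So Lemma \ref{lem:recursion} allows us to define
\[
F(\xi)=\text{the least }\alpha\text{ such that }A_{F(\eta)}\subsetneq A_\alpha\text{ for all }\eta<\xi.
\]
Here a suitable $\alpha$ exists because the earlier values of $F$ are bounded, and a least one exists because the condition is $\Delta_{n+1}$. For each ordinal $\kappa$, Lemma \ref{lem:collect} shows that $\{A_{F(\xi)}\mid\xi<\kappa\}$ is a set. It is a subset of $\mathcal{P}(b)$, and $\subsetneq$ orders it in type $\kappa$.

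We finish with Hartogs' argument. The class
\[
W=\{C\in\mathcal{P}(\mathcal{P}(b))\mid\langle C,\subsetneq\rangle\text{ is isomorphic to an ordinal}\}
\]
is defined by a $\Sigma_1$ condition, so, as $n\geq 1$, it is a set by $\Delta_{n+1}\Sep$. Each member of $W$ is isomorphic to exactly one ordinal, and these ordinals form a set by Lemma \ref{lem:collect}. But we have just seen that every ordinal is among them, which is impossible.
\end{proof}

\end{document}
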